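\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\HIG}{HIG}
\DeclareMathOperator{\MIC}{MIC}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\title[Nonabelian Hodge Correspondence via Jordan Decomposition]{The Nonabelian Hodge Correspondence for Principal Bundles in Positive Characteristic via Jordan Decomposition}
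\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the correspondence of Sheng--Sun--Wang between nilpotent $G$-Higgs bundles and nilpotent flat $G$-bundles in positive characteristic, including its parahoric form and the preservation of stability. In multiplicative coordinates, the Cartier transform is the Jordan decomposition of the connection operators. We also show that the original definition of nilpotency needs a correction, and we prove the theorem for two corrected forms of it.
\end{abstract}

\maketitle

\section{Introduction}

On a smooth variety in characteristic $p$ that lifts modulo $p^2$, Ogus--Vologodsky \cite{OV07} identified Higgs modules and flat modules that are nilpotent of exponent $\leq p-1$. Lan--Sheng--Zuo \cite{LSZ15} described this equivalence by exponential twisting. Sheng--Sun--Wang \cite{SSW24} adapted that method to principal bundles, first on varieties and then on root stacks, and arrived at a correspondence for parahoric torsors.

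The purpose of this paper is to derive these results from one observation. Choose coordinates such that the fields $\delta_j=t_j\partial/\partial t_j$ are a basis of the logarithmic vector fields. Away from the boundary, this just means that the $t_j$ are units. Then $\delta_j^p=\delta_j$, so the operators $\nabla_j=\nabla(\delta_j)$ and the components $\psi_j$ of the $p$-curvature satisfy
\[
\nabla_j=\nabla_j^p+(-\psi_j).
\]
If $\psi_j^p=0$, this is a Jordan decomposition. The semisimple parts form a connection with zero $p$-curvature, and the nilpotent parts descend to a Higgs field. Both parts are polynomials in $\nabla_j$, so morphisms, parabolic reductions and residues are handled by the same formula.

\medskip

We turn to the statements. Let $k$ be a perfect field of characteristic $p$, and let $G$ be a connected split reductive $k$-group for which $p$ is good. Let $X$ be a smooth $k$-variety with a reduced normal crossing divisor $D=\sum D_i$, possibly empty, and let $\sX$ be a tame root stack of $(X,D)$. We write $X'$ and $\sX'$ for the Frobenius twists. A parabolic subgroup $Q$ is \emph{restricted} if its unipotent radical has nilpotency class $<p$, and $\fu_Q$ denotes the Lie algebra of that radical. ``Nilpotent of exponent $\leq p-1$'' is taken in either of the following senses (Definition \ref{defn_nil}):
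\begin{itemize}
\item[(L)] \emph{Locally}, the Higgs bundle (resp.\ flat bundle) reduces to a restricted $Q$, and the Higgs field (resp.\ $p$-curvature) takes values in $\fu_Q$.
\item[(P)] \emph{Pointwise}, the Higgs field (resp.\ $p$-curvature) takes values in some $\fu_Q$ with $Q$ restricted. With this convention we assume that $p\nmid|\pi_1(G^{\rm der})|$.
\end{itemize}

\begin{thm}[Theorems \ref{thm_stack} and \ref{thm_stab}]
A $W_2(k)$-lifting of $(X,D)$ gives an equivalence
\[
\HIG_{p-1}(\sX'_{\log}/k,G)\simeq\MIC_{p-1}(\sX_{\log}/k,G).
\]
In particular, for $D=\emptyset$, we have $\HIG_{p-1}(X'/k,G)\simeq\MIC_{p-1}(X/k,G)$. If $X$ is projective, the $R$-(semi)stable objects on the two sides correspond.
\end{thm}

Now let $\cG_{\ba}$ be the parahoric group scheme, with tame weights $\ba$, defined by a $G$-bundle $\sF$ on $\sX'$. Let $\cG_{\ba'}$ be the one defined by the Frobenius pullback of $\sF$.

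\begin{thm}[Theorem \ref{thm_main}]
A $W_2(k)$-lifting of $(X,D)$ gives an equivalence
\[
\HIG_{p-1}(X'_{\log}/k,\cG_{\ba})\simeq\MIC_{p-1}(X_{\log}/k,\cG_{\ba'}).
\]
If $X$ is projective, the $R$-(semi)stable objects on the two sides correspond.
\end{thm}

These are Theorems 1.1, 1.2 and 1.5 of \cite{SSW24}, with one change. Definition 2.10 of that paper is (L) without the requirement that the reduction be preserved by the connection. Taken literally, this makes the theorem false: for $\mathrm{PGL}_p$ on $\mathbb{G}_m$ the two categories are not equivalent (Example \ref{ex_pgl}). Even for $\mathrm{GL}_6$, the Cartier transform does not respect that definition (Example \ref{ex_gl}).

Convention (L) keeps all the hypotheses and the Higgs category of \cite{SSW24}, and its flat category is exactly the essential image of the functor constructed there. Convention (P) asks for no horizontal reduction and enlarges both categories. For $\mathrm{GL}_r$ it is the condition of Ogus--Vologodsky, for every $p$.

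\medskip

We close the introduction by comparing the proof with earlier ones.

Our functor is the exponential twisting of \cite{LSZ15,SSW24}, and we use the same classical tools: Cartier descent, the Deligne--Illusie cocycle, and the exponential of Serre, Seitz and Sobaje. We use neither the correspondence for vector bundles nor any result of \cite{SSW24}. The Jordan decomposition replaces the $p$-curvature computation through a truncated symmetric algebra, the separate logarithmic argument, and the two constructions of reductions. The Maurer--Cartan form replaces the lifting of a faithful representation to $W_m(k)$. Only one functor has to be glued. Since all charts are charts of $X$, we need no Kawamata covering and no lifting of $\sX$.

The connection formed by the $\nabla_j^p$ is a special case of the connection $\nabla+\zeta(\psi)$ of \cite{OV07,Sch08,LSZ15}. What we add is the remark that, in these coordinates, its properties require no computation. The decomposition is an elementary counterpart of the splitting $\mathbb{G}_m^\sharp\cong\mu_p\times\mathbb{G}_a^\sharp$ in characteristic $p$, familiar from the work of Drinfeld and Bhatt--Lurie \cite{BL22}. Viewing a nilpotent Higgs field as an action of a vector group goes back to \cite{OV07}.

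Among related results, Chen--Zhu \cite{CZ15} treat principal bundles on curves through the Hitchin fibration. Sheng \cite{She25} extends exponential twisting to nonlinear fibrations when $p$ exceeds the Coxeter number, and Terentiuk \cite{Ter26} reproves the correspondence for modules using de Rham stacks. Parabolic vector bundles are treated in \cite{KS20,Lin25}. The dictionary between parahoric torsors and equivariant bundles is due to Balaji--Seshadri \cite{BS15} and Damiolini \cite{Dam24}, and we reprove the part that we need.

\section{Preliminaries}

\subsection{Charts and root stacks}
Fix integers $d_i$ prime to $p$, and let $\pi:\sX\to X$ be the stack of $d_i$-th roots of the $D_i$ \cite[Theorem 4.1]{MO05}. Fix a lifting $(X_2,D_2)$ over $W_2(k)$, where $D_2$ is a relative normal crossing divisor. All relative Frobenius morphisms are denoted by $F$. We use them to identify the \'etale sites of $X$ and $X'$, and those of $\sX$ and $\sX'$.

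A \emph{chart} is an \'etale map $U\to X$ together with \'etale coordinates $t_1,\dots,t_n$ on its lifting $U_2$, such that $D_2$ is given by $t_1\cdots t_n=0$ and each $\{t_j=0\}$ maps into a single $D_i$. Charts cover $X$: start with coordinates adapted to $D_2$ at a point, and add $1$ to each coordinate that vanishes there without defining a branch of $D_2$.

Put $e_j=1$ if $t_j$ is a unit, and otherwise let $e_j$ be the corresponding $d_i$. Then
\[
\sX_U=[Y/\Gamma],\qquad Y=\Spec_U\cO_U[w_1,\dots,w_n]/(w_j^{e_j}-t_j),\qquad \Gamma=\prod_j\mu_{e_j}.
\]
The $w_j$ are \'etale coordinates on $Y$, and $\dlog t_j=e_j\dlog w_j$. Hence the sheaf of logarithmic forms on $\sX$ is $\pi^*\Omega_X(\log D)$. The basis dual to the $\dlog t_j$ satisfies
\begin{equation}\label{eq_delta}
\delta_j=t_j\frac{\partial}{\partial t_j}=\frac{w_j}{e_j}\frac{\partial}{\partial w_j},\qquad[\delta_i,\delta_j]=0,\qquad\delta_j^p=\delta_j.
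\end{equation}
We write $t'_j$ for the coordinates on $U'$, so that $F^*t'_j=t_j^p$.

\subsection{$G$-Higgs bundles and flat $G$-bundles}
We regard a $G$-bundle $V$ as a quasi-coherent algebra $\cO_V$ on the base, with an action of $G$. Sections of the adjoint bundle $V(\mathfrak g)$ are the $G$-invariant $\cO$-linear derivations of $\cO_V$, and the $p$-operation is the $p$-th power of operators.

Over a chart, a \emph{logarithmic Higgs field} on a bundle $E$ on $\sX'$ is $\theta=\sum\theta_j\dlog t'_j$, where the $\theta_j$ are commuting sections of $E(\mathfrak g)$. A \emph{logarithmic flat connection} on a bundle $V$ on $\sX$ is given by commuting $G$-invariant derivations $\nabla_j=\nabla(\delta_j)$ of $\cO_V$ extending the $\delta_j$. By \eqref{eq_delta}, its $p$-curvature has components
\[
\psi_j=\nabla_j^p-\nabla_j\in V(\mathfrak g).
\]
Its \emph{residue} along $w_j=0$ is $e_j\nabla_j$ modulo $w_j$. A reduction of structure group to a parabolic $P\subseteq G$ is \emph{compatible} with $\theta$ (resp.\ $\nabla$) if its ideal in $\cO_E$ (resp.\ $\cO_V$) is stable under all $\theta_j$ (resp.\ $\nabla_j$). Equivalently, the Higgs field (resp.\ connection) is induced from the $P$-bundle.

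Suppose that $X$ is projective. Fix an ample line bundle on $X$, and use its twist on $X'$. An open substack is \emph{big} if its complement has codimension $\geq2$. For a line bundle $L$ on such a substack, write $L^{N}=\pi^*M$ with $N=\prod d_i$, and put $\deg L=(\deg M)/N$.

\begin{defn}\label{defn_stab}
A logarithmic Higgs or flat bundle is \emph{$R$-semistable} (resp.\ \emph{$R$-stable}) if $\deg\chi_*E_P\geq0$ (resp.\ $>0$) for every maximal parabolic $P$, every nontrivial antidominant character $\chi$ of $P$ trivial on the center of $G$, and every compatible $P$-reduction $E_P$ over a big open substack.
\end{defn}

\subsection{Nilpotency}

\begin{defn}\label{defn_nil}
Fix one of the following conventions. We call $(E,\theta)$ \emph{nilpotent of exponent $\leq p-1$}, or simply \emph{nilpotent}, if:
\begin{itemize}
\item[(L)] \'etale locally there is a compatible reduction $E_Q$ to a restricted parabolic $Q$ such that all $\theta_j$ lie in $E_Q(\fu_Q)$;
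\item[(P)] at each $\bar k$-point, in a frame of the fiber, all $\theta_j$ lie in $\fu_Q$ for one restricted parabolic $Q\subseteq G_{\bar k}$.
\end{itemize}
For $(V,\nabla)$, replace $\theta_j$ by $\psi_j$; compatibility then refers to $\nabla$. Under (P) we always assume that $p\nmid|\pi_1(G^{\rm der})|$.
\end{defn}

Condition (L) implies the pointwise condition. In $\mathrm{GL}_r$, the restricted parabolics are the stabilizers of flags with at most $p$ steps. So in that case (P) says that every product of $p$ of the operators $\theta_j$ vanishes.

\section{Nilpotent $G$-Higgs Bundles and Nilpotent Flat $G$-Bundles}

We consider two groupoids:
\begin{itemize}
\item $\HIG_{p-1}(\sX'_{\log}/k,G)$, the nilpotent logarithmic $G$-Higgs bundles on $\sX'$;
\item $\MIC_{p-1}(\sX_{\log}/k,G)$, the nilpotent logarithmic flat $G$-bundles on $\sX$ whose residues are nilpotent.
\end{itemize}
By Proposition \ref{prop_local} below, the residues are the restrictions of the $-e_j\psi_j$. They therefore have exponent $\leq p-1$, as is required in \cite{SSW24}.

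\begin{thm}\label{thm_stack}
The lifting $(X_2,D_2)$ determines an equivalence
\[
C^{-1}:\HIG_{p-1}(\sX'_{\log}/k,G)\longrightarrow\MIC_{p-1}(\sX_{\log}/k,G).
\]
\end{thm}

We begin by stating the known results on which the proof depends.

\subsubsection*{\textbf{Cartier descent}}
On a smooth $k$-scheme, $M\mapsto(F^*M,\nabla^{\can})$ is an equivalence from quasi-coherent sheaves on the twist to quasi-coherent sheaves with a flat connection of zero $p$-curvature. The inverse takes horizontal sections \cite[Theorem 5.1]{Kat70}. This equivalence commutes with \'etale pullback, so it holds on $\sX$. It respects tensor products, so it applies to algebras with a group action and to their ideals. Being a torsor can be tested after the faithfully flat map $F$. Hence it applies to $G$-bundles and to their reductions (cf.\ \cite[Appendix A]{CZ15}).

\subsubsection*{\textbf{The Deligne--Illusie cocycle}}
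A chart $a$ has a Frobenius lifting $\Phi_a:U_2\to U_2'$ with $\Phi_a^*t'_j=t_j^p$. The map $\zeta_a=p^{-1}\Phi_a^*$ sends $F^*\dlog t'_j$ to $\dlog t_j$. On the overlaps of charts there are linear maps $h_{ab}:F^*\Omega_{X'}(\log D')\to\cO_X$ such that
\begin{equation}\label{eq_DI}
h_{ab}+h_{bc}=h_{ac},\qquad(\zeta_a-\zeta_b)(F^*\omega)=d\bigl(h_{ab}(F^*\omega)\bigr)\quad\text{for }\omega\in\Omega_{X'}(\log D').
\end{equation}
They are given by $\Phi_a^*m=\Phi_b^*m\cdot(1+p\,h_{ab}(F^*\dlog m))$, where $m$ is a unit or an equation of a branch of $D_2'$. See \cite[\S2 and \S4.2]{DI87}. We pull $\zeta_a$ and $h_{ab}$ back to $\sX$.

\subsubsection*{\textbf{Exponentials}}
Fix a split maximal torus $T$ and the split model of $G$ over $\mathbb Z_{(p)}$. Let $\cN\subseteq\mathfrak g_{\bar k}$ be the union of the $\fu_Q$ over all restricted $Q$. It is closed, since each $G/Q$ is proper, and we give it the reduced structure.

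\begin{thm}\label{thm_exp}
Recall that $p$ is good for $G$.
\begin{enumerate}
\item \textup{(Serre, Seitz \cite[\S5]{Sei00}; see \cite[\S1.3]{Sob15a}.)} For a restricted $Q\supseteq T$, the characteristic zero exponential from $\fu_Q$ to the unipotent radical of $Q$ is defined over $\mathbb Z_{(p)}$. Its base change $\exp_Q$ to $k$ is $Q$-equivariant, has the identity as tangent map, and is a group isomorphism for the Baker--Campbell--Hausdorff law. Conjugation then defines $\exp_Q$ for every restricted $Q\subseteq G_{\bar k}$.
\item \textup{(Sobaje \cite[Theorem 4.1]{Sob15a}.)} If $p\nmid|\pi_1(G^{\rm der})|$, there is a morphism $\cN\to G_{\bar k}$ that restricts to every $\exp_Q$.
\end{enumerate}
\end{thm}

The references treat simple groups. One applies them to the simple factors of the simply connected cover of $G^{\rm der}$. This cover has the same unipotent radicals as $G$, and in case (2) its Lie algebra embeds in $\mathfrak g$.

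\begin{lem}\label{lem_two}
Let $Q,P\subseteq G_{\bar k}$ be parabolics with $Q$ restricted, and let $x\in\fu_Q$. If $x\in\Lie P$, then $\exp_Q(x)\in P$. If $P$ is restricted and $x\in\fu_P$, then $\exp_Q(x)=\exp_P(x)$.
\end{lem}

\begin{proof}
Two parabolics contain a common maximal torus, which we may take to be $T$. Then $P$ and $Q$ are defined over $\mathbb Z_{(p)}$, and so are $\fu_Q\cap\Lie P$ and $\fu_Q\cap\fu_P$, being sums of root spaces. Both assertions hold over $\mathbb Q$, and hence over $\mathbb Z_{(p)}$ by flatness.
\end{proof}

Thus the $\exp_Q$ define a single map $\exp$ on $\cN(\bar k)$, as in \cite[Theorem 3.4]{Sob15b}. It commutes with conjugation and with the Galois action. Each $x\in\cN(\bar k)$ is tangent to the homomorphism $s\mapsto\exp(sx)$ from $\mathbb G_a$, so $x^{[p]}=0$. Since our bases are reduced, nilpotent objects satisfy $\theta_j^p=0$ and $\psi_j^p=0$ respectively.

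\begin{lem}\label{lem_eps}
Let $(E,\theta)$ be a nilpotent Higgs bundle over a chart. There is a unique homomorphism of group schemes $\varepsilon:\mathbb G_a^n\to\Aut(E)$ over $\sX'_U$ that is given on $\bar k$-points by $s\mapsto\exp(\sum s_j\theta_j)$. Its differential sends $\partial/\partial s_j$ to $\theta_j$. If $E_P$ is a compatible parabolic reduction over an open substack, then $\varepsilon$ factors there through $\Aut(E_P)$.
\end{lem}

\begin{proof}
A morphism between smooth affine $k$-schemes is determined by its values on $\bar k$-points. So $\varepsilon$ is unique, and it suffices to construct it \'etale locally and over $\bar k$. Under (L), use $\exp_Q$ in a frame of $E_Q$. Under (P), use Theorem \ref{thm_exp}(2).

The remaining assertions can be checked on the fibers over $\bar k$-points. There the $\theta_j$ lie in one $\fu_Q$ and commute, so the Baker--Campbell--Hausdorff law on their span is addition. Now apply Theorem \ref{thm_exp}(1) and Lemma \ref{lem_two}.
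\end{proof}

\subsection{Cartier transform on a chart}

\begin{prop}\label{prop_local}
Fix a chart $a$, and work over $\sX_U$ or over anything \'etale over it. The functor
\[
(E,\theta)\longmapsto(F^*E,\nabla^a),\qquad\nabla^a=\nabla^{\can}+\zeta_a(F^*\theta),
\]
is an equivalence from logarithmic Higgs bundles with all $\theta_j^p=0$ to logarithmic flat bundles with nilpotent residues and all $\psi_j^p=0$. We have $\psi_j=-F^*\theta_j$. For each parabolic $P$, the map $E_P\mapsto F^*E_P$ is a bijection between compatible $P$-reductions. In particular, $(E,\theta)$ is nilpotent if and only if $(F^*E,\nabla^a)$ is.
\end{prop}

\begin{proof}
We have $\nabla^a_j=\nabla^{\can}_j+F^*\theta_j$, and all the operators $\nabla_i^{\can}$ and $F^*\theta_j$ commute. So $\nabla^a$ is flat, and
\begin{equation}\label{eq_jordan}
(\nabla^a_j)^p=\nabla_j^{\can},\qquad\nabla^a_j-(\nabla^a_j)^p=F^*\theta_j.
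\end{equation}
Thus $\psi_j=-F^*\theta_j$. The residues are the restrictions of the $e_jF^*\theta_j$, which are nilpotent.

Conversely, given $(V,\nabla)$, put $S_j=\nabla_j^p$ and $N_j=\nabla_j-S_j=-\psi_j$. These are commuting $G$-invariant derivations of $\cO_V$. The derivation $S_j$ extends $\delta_j^p=\delta_j$, and
\[
S_j^p=(\nabla_j+\psi_j)^p=\nabla_j^p=S_j.
\]
Hence the $S_j$ define a logarithmic flat connection $S$ with zero $p$-curvature. Modulo $w_j$, the operator $S_j$ is nilpotent and equal to its own $p$-th power, so it is zero. Therefore $S(\partial/\partial w_j)=e_jw_j^{-1}S_j$ preserves $\cO_V$, which means that $S$ has no poles.

Cartier descent gives $(V,S)=(F^*E,\nabla^{\can})$. The $N_j$ commute with $S$, so $N_j=F^*\theta_j$ for commuting sections $\theta_j$ of $E(\mathfrak g)$ with $\theta_j^p=0$. This construction is functorial. It is inverse to the first one by \eqref{eq_jordan} and the identity $\nabla_j=S_j+N_j$.

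Finally, $S_j$ and $N_j$ are polynomials in $\nabla_j$. So the ideal of a reduction is stable under all $\nabla_j$ if and only if it is stable under all $S_j$ and all $N_j$. Stability under the $S_j$ says that the reduction is $F^*E_P$ for a unique $E_P$. Stability under the $N_j$ then says that $E_P$ is compatible with $\theta$.
\end{proof}

\subsection{Inverse Cartier transform}

\begin{proof}[Proof of Theorem \ref{thm_stack}]
Let $(E,\theta)$ be nilpotent. On the overlap of two charts $a$ and $b$, put
\[
f_j=h_{ab}(F^*\dlog t'_j),\qquad g_{ab}=\varepsilon(f_1,\dots,f_n)\in\Aut(F^*E).
\]
On $\bar k$-points we have $g_{ab}=\exp(h_{ab}(F^*\theta))$. So $g_{ab}$ does not depend on the coordinates used to write it, and it is natural in $(E,\theta)$. Since $\varepsilon$ is a homomorphism from a commutative group, $\Ad(g_{ab})$ fixes each $F^*\theta_j$, and \eqref{eq_DI} gives $g_{bc}g_{ab}=g_{ac}$.

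Choose a local frame of $E$. The homomorphism $\varepsilon$ pulls the Maurer--Cartan form of $G$ back to the invariant form $\sum\theta_j\,ds_j$, where differentials are taken relative to $\sX'$. On $\sX$, differentials relative to $\sX'$ are the same as differentials relative to $k$. Hence
\[
dg_{ab}\,g_{ab}^{-1}=\sum_jF^*\theta_j\,df_j=(\zeta_a-\zeta_b)(F^*\theta).
\]
It follows that $g_{ab}\nabla^ag_{ab}^{-1}=\nabla^a-dg_{ab}\,g_{ab}^{-1}=\nabla^b$. So the flat bundles $(F^*E,\nabla^a)$ glue to an object $C^{-1}(E,\theta)$.

The construction commutes with \'etale localization on $X$, so $C^{-1}$ is a morphism of stacks on the \'etale site of $X$. It is an equivalence over each chart by Proposition \ref{prop_local}, and is therefore an equivalence.
\end{proof}

\subsection{Stability condition}

\begin{thm}\label{thm_stab}
Let $X$ be projective. Then $(E,\theta)$ is $R$-(semi)stable if and only if $(V,\nabla)=C^{-1}(E,\theta)$ is.
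\end{thm}

\begin{proof}
Let $E_P$ be a compatible reduction over a big open substack. By Lemma \ref{lem_eps}, the $g_{ab}$ preserve $F^*E_P$, so they glue it to a compatible reduction $V_P$ of $V$. The map $E_P\mapsto V_P$ is a map of sheaves, and it is bijective by Proposition \ref{prop_local}.

For a character $\chi$ of $P$, the homomorphism $\chi\circ\varepsilon:\mathbb G_a^n\to\mathbb G_m$ is trivial, because the base is reduced. Thus $\chi(g_{ab})=1$ and $\chi_*V_P\cong F^*\chi_*E_P$. Consequently $\deg\chi_*V_P=p\deg\chi_*E_P$.
\end{proof}

\section{Logahoric Higgs Torsors and Logahoric Connections}

It remains to restate Theorem \ref{thm_stack} in terms of torsors on $X$, and to match the local types and the residue conditions.

\subsection{Parahoric torsors}
Let $\ba=(\alpha_i)$ be rational cocharacters of $T$ with denominators $d_i$, and let $\rho_i$ be the restriction of $d_i\alpha_i$ to $\mu_{d_i}$. As in \cite[\S5.1]{SSW24}, we are given a $G$-bundle $\sF$ on $\sX'$ that is trivial off the boundary and has type $\boldsymbol\rho$. The latter means that, at the generic point of the $i$-th boundary component, $\mu_{d_i}$ acts through $\rho_i$ in a suitable frame.

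Frobenius acts on the stabilizers by $\gamma\mapsto\gamma^p$, so $F^*\sF$ has type $\boldsymbol\rho^p$. Let $\ba'$ be weights corresponding to $\boldsymbol\rho^p$. The two parahoric group schemes are
\[
\cG_{\ba}=\pi'_*\Aut(\sF),\qquad\cG_{\ba'}=\pi_*\Aut(F^*\sF).
\]
The bundle defining $\cG_{\ba'}$ and the connection on $\cG_{\ba'}$ are left implicit in \cite{SSW24}. We use $F^*\sF$ and its canonical connection.

We call a bundle $B$ on $\sX$ a \emph{form} of a bundle $A$ if they are isomorphic \'etale locally on $X$, and similarly on $\sX'$.

\begin{lem}\label{lem_type}
For $G$-bundles $A$ and $B$ on $\sX$, the functor $\pi_*\Isom(A,B)$ is a smooth affine $X$-scheme. The bundle $B$ is a form of $A$ if and only if they are isomorphic on the residual gerbe over each $x\in X(\bar k)$. The same holds on $\sX'$. Consequently, $E$ is a form of $\sF$ if and only if $F^*E$ is a form of $F^*\sF$.
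\end{lem}

\begin{proof}
Over a chart, $\pi_*\Isom(A,B)$ is the $\Gamma$-fixed locus in the Weil restriction of the smooth affine scheme $\Isom(A,B)_Y$ along the finite flat map $Y\to U$. Such a Weil restriction is smooth and affine \cite[\S7.6]{BLR90}. So is its fixed locus under a group of order prime to $p$ \cite[Proposition 3.4]{Edi92}.

By smoothness, \'etale local sections exist if and only if every fiber is nonempty. A point over $x$ is an equivariant isomorphism over the finite scheme $Y_x$. An isomorphism on the residual gerbe is an equivariant isomorphism over $(Y_x)_{\rm red}$. It extends to $Y_x$, because across each square-zero thickening the extensions form an affine space over $\bar k$, on which $\Gamma(\bar k)$ has a fixed point by averaging.

The last assertion follows because $\gamma\mapsto\gamma^p$ is bijective on stabilizers, so that $F$ induces isomorphisms of residual gerbes.
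\end{proof}

Let $A$ be $\sF$ or $F^*\sF$, and let $\cG$ be the corresponding group scheme; we omit the primes on $X$ and $\pi$ in the first case. Forms of $A$ and $\cG$-torsors are described by the same \'etale cocycles. Hence $B\mapsto\pi_*\Isom(A,B)$ is an equivalence between them. Moreover $\Lie\cG=\pi_*A(\mathfrak g)$, and the projection formula gives
\begin{equation}\label{eq_proj}
\Lie\cG\otimes\Omega_X(\log D)=\pi_*\bigl(A(\mathfrak g)\otimes\pi^*\Omega_X(\log D)\bigr).
\end{equation}

\subsection{Higgs fields and connections}
A \emph{logahoric Higgs field} on a $\cG_{\ba}$-torsor is given in each local trivialization by a section of the left side of \eqref{eq_proj}, transforming by the adjoint action.

A logarithmic vector field on $X$ lifts to $\sX$, then to $F^*\sF$ by $\nabla^{\can}$, and hence to $\cG_{\ba'}$. This defines a logarithmic connection on that group scheme, again written $\nabla^{\can}$. A \emph{logahoric connection} on a $\cG_{\ba'}$-torsor $\mathcal V$ is a logarithmic connection on the algebra $\cO_{\mathcal V}$ for which the coaction is horizontal. In a local trivialization it is $\nabla^{\can}+\beta$, where $\beta$ is a section of the left side of \eqref{eq_proj}, transforming by the gauge action.

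By \eqref{eq_proj}, these are exactly the data of a logarithmic Higgs field, or a logarithmic connection, on the corresponding bundle on the root stack. Curvature and $p$-curvature agree under this identification, since they agree off $D$. We always impose integrability, and we test nilpotency on the root stack.

A generic reduction of the torsor to $P$ extends uniquely over a big open substack of the root stack, since $G/P$ is proper. The parabolic line bundle attached to it in \cite[\S5.2]{SSW24} is by construction the one corresponding to $\chi_*E_P$, and its parabolic degree is $\deg\chi_*E_P$ \cite{Bor07}. So $R$-(semi)stability of logahoric objects is that of Definition \ref{defn_stab}.

We now spell out the residue condition. Suppose that $\psi_j^p=0$ and that $t_j=0$ is a branch of $D_i$. The residue of a logahoric connection is the operator $\nabla_j$ on $\cO_{\mathcal V}/t_j\cO_{\mathcal V}$. As in Proposition \ref{prop_local}, its semisimple part is induced by $S_j=\nabla_j^p$ and its nilpotent part by $-\psi_j$.

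At the generic point of $D_i$, one identifies $\cG_{\ba'}$ with the standard parahoric of weight $\alpha_i'$ by the change of frame $w_j^{d_i\alpha_i'}$ \cite[\S2]{BS15}. This turns $\nabla^{\can}=d$ into $d+\alpha'_i\dlog t_j$. Thus \emph{the semisimple part of the residue is $\alpha_i'$} when, in some trivialization \'etale locally at the generic point of $D_i$,
\begin{equation}\label{eq_adj}
S_j-\nabla_j^{\can}\in t_j\Lie\cG_{\ba'}.
\end{equation}
Following \cite{KS20}, we call the connection \emph{adjusted} if this holds for all $i$. The categories of the main theorem are:
\begin{itemize}
\item $\HIG_{p-1}(X'_{\log}/k,\cG_{\ba})$, the nilpotent logahoric Higgs torsors;
\item $\MIC_{p-1}(X_{\log}/k,\cG_{\ba'})$, the nilpotent adjusted logahoric connections.
\end{itemize}
The further condition in \cite{SSW24}, that the nilpotent part of the residue have exponent $\leq p-1$, is automatic because that part is $-\psi_j$.

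\begin{lem}\label{lem_adj}
Let $(V,\nabla)$ be a nilpotent logarithmic flat bundle on $\sX$, with $V$ a form of $F^*\sF$. The associated logahoric connection is adjusted if and only if the residues of $\nabla$ on $\sX$ are nilpotent.
\end{lem}

\begin{proof}
Assume \eqref{eq_adj}. Since $\nabla^{\can}$ has no poles on $\sX$, the operator $S_j=\nabla_j^p$ vanishes modulo $w_j$ at the generic points of $w_j=0$. It then vanishes along the whole divisor, which is reduced. So the residues are nilpotent.

Conversely, if the residues are nilpotent, Proposition \ref{prop_local} gives $(V,S)=(F^*E,\nabla^{\can})$ over each chart. By Lemma \ref{lem_type}, $E$ is a form of $\sF$. The Frobenius pullback of a local isomorphism $\sF\cong E$ is a trivialization in which $S=\nabla^{\can}$.
\end{proof}

\begin{thm}\label{thm_main}
The functor $C^{-1}$ induces an equivalence from $\HIG_{p-1}(X'_{\log}/k,\cG_{\ba})$ to $\MIC_{p-1}(X_{\log}/k,\cG_{\ba'})$. If $X$ is projective, it restricts to equivalences on the $R$-semistable and on the $R$-stable objects.
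\end{thm}

\begin{proof}
The first category is the full subcategory of $\HIG_{p-1}(\sX'_{\log}/k,G)$ on the forms of $\sF$. By Lemma \ref{lem_adj}, the second is the full subcategory of $\MIC_{p-1}(\sX_{\log}/k,G)$ on the forms of $F^*\sF$. The bundle underlying $C^{-1}(E,\theta)$ is a form of $F^*E$, since it was glued over charts of $X$. By Lemma \ref{lem_type}, the equivalence of Theorem \ref{thm_stack} therefore matches the two subcategories. The assertion on stability is Theorem \ref{thm_stab}.
\end{proof}

\section{Two Examples on the Definition of Nilpotency}

Call a Higgs field or a $p$-curvature \emph{triangular} if its components lie in one $\fu_Q$, with $Q$ restricted, in suitable local frames. This is \cite[Definition 2.10]{SSW24}. The examples work whether ``local'' refers to the Zariski or to the \'etale topology. In both, $k=\bar k$ and $D=\emptyset$.

\begin{exmp}\label{ex_pgl}
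Let $G=\mathrm{PGL}_p$, for which $p$ is good. Let $X=\mathbb G_m$ and $R=k[t'^{\pm1}]$. Let $c$ be multiplication by $\tau$ on the free $R$-module $R[\tau]/(\tau^p-t')=k[\tau^{\pm1}]$. Since $c^p$ is a scalar, Proposition \ref{prop_local} applies to the trivial bundle $E$ with $\theta=[c]\dlog t'$, and gives a flat bundle $(V,\nabla)$. Its $p$-curvature is the class of $t-F^*c$. This operator is strictly triangular in the basis $(\tau-t)^m$, $0\leq m<p$, and the Borel subgroup is restricted. So $(V,\nabla)$ has triangular $p$-curvature.

An automorphism of $(E,\theta)$ lifts to some $g\in\mathrm{GL}_p(R)$ with $gcg^{-1}=c+f$ and $f\in R$. Taking $p$-th powers gives $f=0$. Hence
\[
\Aut(V,\nabla)=\Aut(E,\theta)=k[\tau^{\pm1}]^\times/R^\times\cong\mathbb Z/p.
\]
However, every Higgs bundle on $X'$ with triangular Higgs field has infinitely many automorphisms. If the field is nonzero, use the $\varepsilon(s)$, $s\in k$, of Lemma \ref{lem_eps}. If it is zero, note that the bundle is trivial, by Tsen's theorem and because $R$ is a principal ideal domain. So the two categories defined by triangularity are not equivalent.
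\end{exmp}

\begin{exmp}\label{ex_gl}
Let $p=3$, $G=\mathrm{GL}_6$, $X=\mathbb G_m^4$ and $R=\cO(X')$. Put $(x,y,z)=(t_2'-1,t'_3-1,t'_4-1)$ and $E=R^6$. Define $a:E\to R^3$, $b:R^3\to E$ and $c:R^3\to R^3$ by
\begin{align*}
a(v_0,\dots,v_5)&=(xv_1+yv_2+zv_3,\ v_4,\ v_5),\\
b(s_0,s_1,s_2)&=(s_0,\ ys_1+zs_2,\ -xs_1,\ -xs_2,\ 0,\ 0),\\
c(s_0,s_1,s_2)&=(s_1,\ s_2,\ t'_1s_0).
\end{align*}
Then $ab=0$, the map $b$ is injective, and $\operatorname{im}b=\ker a$ generically. Let $\theta_1=ba$, $\theta_2=bca$ and $\theta_3=\theta_4=0$. All products $\theta_i\theta_j$ vanish.

The vector $\xi=(1,t_1,t_1^2)$ is an eigenvector of $F^*c$. So $F^*\theta$ lowers the flag of subbundles
\[
0\subset\cO_X\, b\xi\subset a^{-1}(\cO_X\xi)\subset F^*E.
\]
Thus $C^{-1}(E,\theta)$ has triangular $p$-curvature.

Suppose that $\theta$ lowered a flag of subbundles $0\subseteq W_1\subseteq W_2\subseteq E$ on a connected \'etale neighborhood of a point where $x=y=z=0$. Then $W_1\subseteq\ker a\subseteq W_2$. All syzygies of $(x,y,z)$ vanish at that point, so $\ker a$, which has rank $3$, has one-dimensional image in the fiber of $E$. Hence $W_1$ has rank $\leq1$ and $W_2\neq\ker a$.

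Choose $v\in W_2$ with $av\neq0$. Both $bav$ and $bcav$ lie in $W_1$, so $av$ is an eigenvector of $c$ over a separable extension of $k(X')$. Its eigenvalue is a cube root of $t'_1$, which is impossible. So $\theta$ is not triangular.
\end{exmp}

\begin{rem}
Suppose that $p\nmid|\pi_1(G^{\rm der})|$. The equivalence for (P) then also matches the objects that are triangular locally in the flat topology, because $(V,\psi)$ is locally $F^*(E,-\theta)$ and $F$ is a flat cover. When $p$ divides $|\pi_1(G^{\rm der})|$, we prove the theorem only under convention (L). Example \ref{ex_pgl} shows that a pointwise nilpotent Higgs field need not have an exponential on $X'$ in that case.
\end{rem}

\end{document}
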